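# Depth Reduction for Arithmetic Circuits of Bounded Width and Polynomial Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study arithmetic circuits of polynomial size, polynomial degree and constant width, i.e., the class $\mathrm{VsSC}^0$. By a theorem of Ben-Or and Cleve, such circuits simulate polynomial-size formulae. The converse was left open by Mahajan and Rao. We prove it over every infinite field, and even for bounded treewidth: a circuit of size $s$, degree $d$ and treewidth $w$ has an equivalent formula of depth $O(w^2\log(sd))$. Our construction resembles the guarded recursion of Durand, Haak and Vollmer, with a guard that measures size and degree together. By examining proof trees, we then show that subtraction is necessary: monotone circuits of width four, linear size and degree at most $n$ can require monotone formulae of size $n^{\Omega((\log n)^{1/3})}$.

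## 1 Introduction

The relation between narrow and shallow computation is a classical topic in circuit complexity. For Boolean circuits of polynomial size, constant width and logarithmic depth have the same power, by Barrington's theorem [2]. In logical terms, $\mathrm{NC}^1$ is captured by first-order logic with a linear recursion that carries constantly many bits from one step to the next, as shown by Compton and Laflamme [7].

For arithmetic circuits, one half of this equivalence is due to Ben-Or and Cleve [3]: every formula can be evaluated with three registers and polynomial overhead. The other half needs a bound on the degree, since one register suffices for repeated squaring. Limaye, Mahajan and Rao [14] therefore introduced circuits of constant width *and* polynomial degree, and showed that the associated counting functions are computable in logarithmic space. Mahajan and Rao [15] left open whether these circuits can be turned into polynomial-size formulae.

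Positive answers are known under further restrictions. Syntactically multilinear circuits were treated in [15]. The closest result to ours is due to Jansen and Sarma [13]. They obtain depth $O(w^2\log s)$ for circuits of treewidth $w$ that are *multiplicatively disjoint*, meaning that the two factors of a product never share a gate. They also treat constant-width circuits in which iterated multiplication is restricted. Without such assumptions, the best bound we know of is the quasipolynomial formula size that holds for all circuits of polynomial size and degree [12, 18].

In this paper we remove the restrictions. Over every infinite field, circuits of bounded width, or merely bounded treewidth, and of polynomial size and degree compute exactly the polynomials that have polynomial-size formulae. Neither of the two usual recursions gives this. Halving the degree costs a factor polynomial in the size at each of $\log d$ stages. Halving the circuit leaves a polynomial of degree up to $d$ in the values crossing the cut, and costs a factor $d^{O(w)}$ at each of $\log s$ stages.

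Our question is related to the work of Durand, Haak and Vollmer [9]. To capture $\#\mathrm{NC}^1$, they replaced the linear recursion of [7] by *guarded predicative recursion*, in which every call must halve a numerical guard, and they matched winning strategies with proof trees. They remarked that linear recursion does not appear to admit such a matching. Our depth reduction resembles their guarded recursion. We attach a number $\gamma$ to every subproblem so that the guard $2^\gamma$ halves with each gate of the formula being built. The guard combines size, degree and a reserve for interpolations that have been postponed. The individual steps are known: cutting along a balanced tree decomposition as in [13], and interpolation as in Ben-Or's formulae for symmetric polynomials (see [17]). Our contribution is their schedule and the guard that pays for it.

Proof trees yield our second result, which makes the remark from [9] precise for polynomials: no such simulation exists for monotone circuits. Earlier monotone bounds [1, 8] show that small width is weak. Ours shows that width four can be stronger than formulae. One step of its proof adapts the lower bound of Hrubeš and Yehudayoff for elementary symmetric polynomials [11], see also [16].

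Sect. 2 fixes notation and recalls the results we use. In Sect. 3 we introduce the subproblems of our recursion and their guard, starting from an example. Sect. 4 contains the depth reduction and its consequences for counting classes. The monotone lower bound follows in Sect. 5, and Sect. 6 lists open questions.

## 2 Preliminaries

An *arithmetic circuit* is a directed acyclic graph of *gates*, each of which has a path to a single output gate. A *leaf* is labelled by a variable or a constant, and a variable may label many leaves. Every other gate is labelled $+$ or $\times$ and has two children, which may coincide. The *size* is the number of gates.

A *formula* is a circuit that is a tree. The *depth of a gate* in a formula is its distance from the output, and the depth of the formula is the largest such distance. A formula of depth $t$ has size less than $2^{t+1}$. Conversely, a formula of size $s$ can be rebuilt with depth $O(\log s)$ [5].

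*Degree* means formal degree. Leaves have degree $1$, a sum has the maximum of the degrees of its children, and a product has their sum. The degree of a circuit is that of its output. Logarithms are binary, and the *level* of a gate $g$ is
$$\lambda(g)=\lfloor\log\deg(g)\rfloor .$$
Levels do not decrease from child to parent.

**Definition 1.** A circuit has *width* $w$ if its non-leaf gates can be arranged in layers of at most $w$ gates such that every child is a leaf or belongs to the preceding layer. Its *treewidth* is that of the underlying undirected graph.

If every use of a leaf gets its own copy, a circuit of width $w$ has treewidth at most $2w$. The bags are the pairs of consecutive layers, together with one bag for each leaf and its parent.

**Definition 2.** Over a given field, $\mathrm{VF}$ is the class of families of polynomials with formulae of polynomial size. $\mathrm{VsSC}^0$ is the class of families with circuits of polynomial size, polynomial degree and constant width.

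Taking circuits over $\mathbb Z$ with constants $0,1,-1$ and evaluating them on Boolean inputs, we obtain the function classes $\mathrm{GapNC}^1$ and $\mathrm{GapsSC}^0$ in the same way. The languages $\{x: f(x)>0\}$ and $\{x:f(x)=0\}$ for $f\in\mathrm{GapNC}^1$ form the classes $\mathrm{PNC}^1$ and $\mathrm{C_=NC}^1$ [6]. All classes in this paper are non-uniform.

We use the following two results.

- Over any commutative ring, a formula of depth $t$ computes an entry of a product of at most $4^t$ matrices of order three, whose entries are constants or constant multiples of variables [3]. Hence $\mathrm{VF}\subseteq\mathrm{VsSC}^0$ and $\mathrm{GapNC}^1\subseteq\mathrm{GapsSC}^0$.
- A graph with $s$ vertices and treewidth $w$ has a rooted tree decomposition of depth $O(\log s)$ whose bags have at most $3w+3$ elements [4].

A circuit is *monotone* if its constants are nonnegative reals. A *proof tree* of a formula contains the output, both children of each of its product gates, and exactly one child of each of its sum gates. The formula computes the sum, over all proof trees, of the product of their leaf labels.

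## 3 Guarded Tasks

A narrow circuit can use an intermediate value very often without increasing the degree much. The following example shows this, and also shows the remedy.

**Example 3.** For parameters $k,p,m$, let $f_0=1$ and
$$f_j=\sum_{a=1}^{p}\ \prod_{i=1}^{m}\bigl(u_{j,a,i}+v_{j,a,i}\,f_{j-1}\bigr)\qquad(1\le j\le k),$$
where all $u_{j,a,i}$ and $v_{j,a,i}$ are variables. The polynomial $f_k$ has a monotone circuit of width four, size $O(kpm)$ and degree at most $(2m)^k$. A layer holds $f_{j-1}$, a partial sum, a partial product and the current factor. Values are copied to the next layer by adding $0$.

Unfolding the circuit takes $pm$ copies of $f_{j-1}$ for each copy of $f_j$. However, $f_j=P_j(f_{j-1})$ for a polynomial $P_j$ of degree $m$ in one argument. Lagrange interpolation gives
$$f_j=\sum_{b=0}^m L_b(f_{j-1})\,P_j(b),$$
which takes only $m(m+1)$ copies.

In general, interpolation is too expensive to perform at every cut, so we will postpone it. We first fix the cuts.

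**Definition 4.** A *dissection* of a circuit is given recursively. The set of all gates is a *piece*. Every piece $C$ has a *pivot* $c\in C$, and the connected components of $C\setminus\{c\}$ in the underlying undirected graph are pieces, called the *subpieces* of $C$. The *height* $\mathrm{ht}(C)$ is one more than the largest height of a subpiece, and is $1$ if there is none. The *boundary* $\partial C$ is the set of gates outside $C$ that have a neighbour in $C$.

Every subpiece $C'$ of $C$ satisfies $\partial C'\subseteq\partial C\cup\{c\}$.

**Lemma 5.** *A circuit of size $s\ge2$ and treewidth at most $w$, where $w\geq1$, has a dissection in which every piece has height $O(w\log s)$ and at most $3w+3$ boundary gates.*

*Proof.* Take a tree decomposition of logarithmic depth, and choose each pivot from the highest bag that meets the piece. The verification is in the appendix. ∎

From now on we fix such a dissection and write $W=3w+3$. For $g\in C$, let $[C,g]$ be the polynomial computed at $g$ when every $z\in\partial C$ is treated as a new indeterminate, also called $z$.

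Let $c$ be the pivot of $C$. For $e\in C\setminus\{c\}$, let $C_e$ be the subpiece containing $e$, and put $\langle e\rangle=[C_e,e]$. For $e\in\partial C\cup\{c\}$, let $\langle e\rangle$ be the indeterminate $e$.

**Lemma 6.** *Let $C$ be a piece with pivot $c$, and let $g\in C$.*

1. *If $z\in\partial C$ occurs in $[C,g]$, then there is a directed path from $z$ to $g$, and $[C,g]$ has degree less than $2^{\lambda(g)-\lambda(z)+1}$ in $z$.*
2. *$[C,g]$ results from $\langle g\rangle$ by substituting $[C,c]$ for $c$.*
3. *If $c$ is a leaf, then $[C,c]$ is its label. If $c=c_1\circ c_2$ with $\circ\in\{+,\times\}$, then $[C,c]=\langle c_1\rangle\circ\langle c_2\rangle$.*

*Proof.* We use induction along a topological order. For 1, the induction yields the path and shows that the degree in $z$ is at most $\deg(g)/\deg(z)$. For 2, both sides agree at $c$ and on $\partial C$, and they obey the same gate equations on $C\setminus\{c\}$. For 3, acyclicity and item 1 show that $c$ does not occur in $\langle c_i\rangle$, so item 2 applies. ∎

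We can now define the subproblems of the recursion. Let $d$ bound the degree of the circuit, and set
$$A=2W+2,\qquad E=A+1,\qquad K=E+4W^2,\qquad B=2E+K/W .$$

**Definition 7.** A *task* $\tau$ consists of

- a piece $C$, a gate $g\in C$, and an integer *bound* $\mu$ with $\lambda(g)\le\mu\le\log d$;
- a set $Y\subseteq\partial C$ of *open* gates, all of level at most $\mu$;
- a constant for every gate in $\partial C\setminus Y$;
- for each $y\in Y$ a *frame* $(\ell_y,\sigma_y)$ of integers with $0\le\ell_y\le\lambda(y)$ and $\sigma_y\ge0$.

The *polynomial* of $\tau$ is $[C,g]$ with the given constants substituted. Put $r(y)=\mu-\lambda(y)+1$. A *solution* of $\tau$ is a formula for this polynomial in which every leaf labelled by an open gate $y$ has depth at most
$$A\,r(y)+\sigma_y. \tag{1}$$
The *debt* of a frame $(\ell,\sigma)$ is $\max\{0,\;K(\mu-\ell+1)-\sigma\}$. Let $D(\tau)$ be the sum of the debts of the *distinct* frames of $\tau$, and let
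$$\gamma(\tau)=B\cdot\mathrm{ht}(C)+(A+K)\,\mu+D(\tau)/W .$$

An open gate stands for a formula that will be substituted later, so it must not occur too deep. The term $A\,r(y)$ in (1) leaves room to interpolate $y$. The *slack* $\sigma_y$ tells how long this can wait. As the slack shrinks, the debt grows and eventually pays for the interpolation. Gates that share a frame are interpolated together, which is why the frame is counted only once. A task has at most $W$ distinct frames.

## 4 Depth Reduction over Fields

We now show that $\gamma$ bounds the depth needed to solve a task.

**Theorem 8.** *Let $\mathbb F$ be a field with at least $2d$ elements. Every circuit over $\mathbb F$ of size $s\ge2$, degree at most $d$ and treewidth at most $w$, where $w\ge1$, has an equivalent formula of depth $O(w^2\log(sd))$. The implied constant is absolute.*

*Proof.* We prove:

$(\star)$ Every task $\tau$ has a solution of depth at most $\gamma(\tau)$.

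This implies the theorem. Take the task whose piece is the whole circuit, whose gate is the output, and whose bound is $\lfloor\log d\rfloor$. Its boundary is empty. Since $B=O(w)$ and $A+K=O(w^2)$, Lemma 5 gives $\gamma=O(w^2\log s+w^2\log d)$.

The values of $\gamma$ are nonnegative, and every subtask below lowers $\gamma$ by at least $1$. We may therefore argue by induction on $\lfloor\gamma(\tau)\rfloor$. Call a frame $(\ell,\sigma)$ *urgent* if $\sigma<E(\mu-\ell+1)$.

**Case 1: some frame is urgent.** Choose an urgent frame $(\ell,\sigma)$ with $\ell$ minimal, and put
$$R=\mu-\ell+1\ge1,\qquad U=\{y\in Y:\ell_y\ge\ell\}.$$
Every $y\in U$ has $r(y)\le R$. The frame of any $y\in Y\setminus U$ is not urgent, so $\sigma_y\ge ER\ge2WR$.

List $U$ as $y_1,\dots,y_t$ such that the numbers $r_i=r(y_i)$ are nondecreasing. Choose sets $S_i\subseteq\mathbb F$ of size $2^{r_i}$, which is possible since $2^{r_i}\le2d$. By Lemma 6, the polynomial $P$ of $\tau$ has degree less than $2^{r_i}$ in $y_i$. Hence
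$$P=\sum_{a_1\in S_1}L_{1,a_1}(y_1)\cdot\Bigl(\cdots\sum_{a_t\in S_t}L_{t,a_t}(y_t)\cdot P|_{\bar y=\bar a}\Bigr), \tag{2}$$
where $L_{i,a}(y)=\prod_{b\in S_i\setminus\{a\}}(y-b)/(a-b)$.

Let $\tau_{\bar a}$ be obtained from $\tau$ by assigning the constants $\bar a$ to $U$ and lowering the slack of all remaining open gates by $2WR$. Its polynomial is $P|_{\bar y=\bar a}$.

The chosen frame has disappeared in $\tau_{\bar a}$, and its debt exceeded $(K-E)R=4W^2R$. Each of the at most $W$ remaining debts has grown by at most $2WR$. Thus
$$\gamma(\tau)\ge4WR\qquad\text{and}\qquad\gamma(\tau_{\bar a})\le\gamma(\tau)-2WR .$$

Insert the inductive solutions of the tasks $\tau_{\bar a}$ into (2), and write each sum as a complete binary tree. The inserted solutions have their roots at depth
$$\sum_{i=1}^t(r_i+1)\le2WR .$$
So their leaves have depth at most $\gamma(\tau)$, and (1) holds for every $y\in Y\setminus U$.

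Each $L_{i,a}$ is a product of one constant and $2^{r_i}-1$ factors $y_i+(-b)$, so it has a formula of depth $r_i+1$. In (2), its leaves lie at depth at most
$$\sum_{j\le i}(r_j+1)+(r_i+1)\le(W+1)(r_i+1)\le A\,r_i .$$
This gives (1) for $y_i$. These leaves also respect the depth bound, since $A\,r_i\le4WR\le\gamma(\tau)$.

**Case 2: no frame is urgent.** Now every slack is at least $E$. Let $c$ be the pivot of $C$. In the subtasks below, gates of $\partial C\setminus Y$ keep their constants.

Suppose first that $\lambda(c)>\mu$. Then $g\ne c$, and $c$ does not occur in $\langle g\rangle$. We pass to the piece $C_g$, give $c$ the constant $0$, and keep the other data as far as it concerns $\partial C_g$. This lowers $\gamma$ by at least $B$, and a solution of the new task solves $\tau$.

So assume $\Delta:=\mu-\lambda(c)\ge0$. Put
$$Z=\{z\in Y:\lambda(z)\le\lambda(c)\},\qquad \sigma^*=\min\bigl(\{K\Delta\}\cup\{\sigma_z-E:z\in Z\}\bigr)\ge0 .$$
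We give $c$ a frame with slack $\sigma^*$.

- If $\sigma^*=K\Delta$, the frame is $(\lambda(c),\sigma^*)$. Its debt is $K$.
- Otherwise it is $(\ell_z,\sigma_z-E)$ for some $z\in Z$ attaining the minimum. This is admissible because $\ell_z\le\lambda(z)\le\lambda(c)$.

*The formula above the pivot.* If $g=c$, let $G$ be a single leaf labelled $c$. Otherwise let $\tau_0$ be the task with piece $C_g$, gate $g$, bound $\mu$ and open gates $(Y\cup\{c\})\cap\partial C_g$. Here $c$ has the frame just chosen, and $y\in Y$ has the frame $(\ell_y,\sigma_y-E)$.

Apart from at most one frame of debt $K$, all frames of $\tau_0$ are old frames with slack lowered by $E$. Therefore
$$\gamma(\tau_0)\le\gamma(\tau)-B+E+K/W=\gamma(\tau)-E .$$
Let $G$ be the inductive solution of $\tau_0$.

In both situations, $G$ has depth at most $\gamma(\tau)$, it satisfies (1) for $Y$, and its leaves labelled $c$ have depth at most $A(\Delta+1)+\sigma^*$. If $c$ is a leaf of the circuit, we substitute its label for $c$ in $G$, and Lemma 6 finishes the proof.

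*The formulae below the pivot.* Let $c=c_1\circ c_2$. If $c_i\in\partial C$, let $F_i$ be a single leaf, labelled by the constant of $c_i$ or by the open gate $c_i$. In the latter case $c_i\in Z$.

If $c_i\in C$, let $\tau_i$ be the task with piece $C_{c_i}$, gate $c_i$, bound $\lambda(c)$ and open gates $Z\cap\partial C_{c_i}$. An open gate $z$ has the frame $(\ell_z,\sigma_z-E-\sigma^*)$, whose slack is nonnegative by the choice of $\sigma^*$. The gates of $(Y\setminus Z)\cup\{c\}$ do not occur in $\langle c_i\rangle$, by Lemma 6, and we give them the constant $0$.

The bound has dropped by $\Delta$, and each slack has dropped by $E+\sigma^*\le E+K\Delta$. Hence each debt has grown by at most $E$, and
$$\gamma(\tau_i)\le\gamma(\tau)-B-(A+K)\Delta+E. \tag{3}$$
Let $F_i$ be the inductive solution of $\tau_i$.

*Putting them together.* Substitute $F_1\circ F_2$ for $c$ in $G$. By Lemma 6, the result computes the polynomial of $\tau$. Every copy of $F_i$ has its root at depth at most
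$$q:=A\Delta+\sigma^*+E\le(A+K)\Delta+E .$$
If $F_i$ solves $\tau_i$, then (3) gives $q+\gamma(\tau_i)\le\gamma(\tau)-B+2E\le\gamma(\tau)$. If $F_i$ is a single leaf, then $q\le(A+K)\mu+B\le\gamma(\tau)$. So the depth bound holds.

Finally, an occurrence of $z\in Z$ within a copy of $F_i$ has depth at most
$$q+A\bigl(\lambda(c)-\lambda(z)+1\bigr)+\sigma_z-E-\sigma^*=A\,r(z)+\sigma_z .$$
This is (1), and $(\star)$ follows. ∎

Together with the simulation of Ben-Or and Cleve, the theorem answers the question from the introduction.

**Corollary 9.** *Over every infinite field, $\mathrm{VsSC}^0=\mathrm{VF}$. Circuits of polynomial size, polynomial degree and bounded treewidth define the same class.*

For integer-valued functions, the denominators introduced by interpolation can be cleared.

**Corollary 10.** *For every $f\in\mathrm{GapsSC}^0$ there are positive integers $N_n$ such that $x\mapsto N_{|x|}f(x)$ is in $\mathrm{GapNC}^1$. Consequently, the sign tests and the zero tests of $\mathrm{GapsSC}^0$ functions define exactly $\mathrm{PNC}^1$ and $\mathrm{C_=NC}^1$, respectively.*

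*Proof.* We apply Theorem 8 over $\mathbb Q$ and multiply by a power of $(2d)!$. The details are in the appendix. ∎

**Remark 11.** Over a small finite field, we can apply Theorem 8 in an extension of degree $O(\log d)$ and simulate each gate on coordinate vectors. This multiplies the depth by $O(\log\log d)$, for $d\ge4$.

## 5 Limits of Depth Reduction for Monotone Circuits

Next we show that the subtractions in (2) cannot be avoided. The hard polynomial is that of Example 3. A monotone formula for it must, roughly speaking, either repeat $f_{j-1}$ for many indices $a$, or control how many factors of a product choose their $v$-term. Both options are expensive.

**Theorem 12.** *For infinitely many $n$, there is a polynomial in $n$ variables that has a monotone circuit of width four, size $O(n)$ and degree at most $n$, but requires monotone formulae of size $n^{\Omega((\log n)^{1/3})}$.*

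*Proof.* For an integer $h\ge1$, put
$$m=4^{2h+2},\qquad k=\lceil\sqrt h\,\rceil+1,\qquad d=(2m)^k,\qquad p=d^2,$$
and consider $f_k$ from Example 3. It has $n=2kpm=2^{\Theta(h^{3/2})}$ variables, and its circuit has the stated parameters. It suffices to show that every monotone formula for $f_k$ has at least $2^{h^2}$ gates.

Suppose that there is one with $S<2^{h^2}$ gates. After removing subformulae that compute $0$, all constants are positive. Every gate lies in some proof tree, and the monomials of the proof trees are exactly the monomials of $f_k$. For a gate $g$ of a proof tree $T$, let $M_T(g)$ be the product of the variables at the leaves of $T$ in the subformula rooted at $g$.

**Invariants of gates.** For a monomial $M$, let $n_{j,a,i}(M)$ be its total degree in $u_{j,a,i}$ and $v_{j,a,i}$. Let $b_j(M)$ be its total degree in all variables $v_{j,a,i}$ with first index $j$. Define
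$$\alpha_{j,a,i}=n_{j,a,i}-n_{j,a,1},\qquad \beta_j=b_j-\sum_a n_{j-1,a,1}\quad(j\ge2).$$
These quantities are additive under multiplication of monomials.

They vanish on every monomial of $f_k$. Indeed, each copy of $f_j$ chooses one $a$ and contributes exactly one variable for every $i$, and each variable $v_{j,a,i}$ comes with exactly one copy of $f_{j-1}$.

If two proof trees contain $g$, exchanging their parts below $g$ gives proof trees again. Hence the values of $\alpha_{j,a,i}$ and $\beta_j$ on $M_T(g)$ do not depend on $T$. We denote them by $\alpha_{j,a,i}(g)$ and $\beta_j(g)$.

Fix $a_2,\dots,a_k\in[p]$, and put $a_1=1$. For every gate $g$, define $\kappa_j(g)\in\mathbb N^m$ by
$$\kappa_j(g)_i=\alpha_{j,a_j,i}(g)-\min_{i'}\alpha_{j,a_j,i'}(g).$$
For a proof tree $T$ containing $g$, the definition gives:

$(\star\star)$ If the vector $\bigl(n_{j,a_j,i}(M_T(g))\bigr)_{i\in[m]}$ has a zero entry, then it equals $\kappa_j(g)$.

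**Bad sets.** Let $2\le j\le k$ and $\theta_t=m/4^t$. Given a gate $e$, walk from $e$ to the output. For $t\in[h]$, let $g_t(e)$ be the gate immediately before the first gate on this walk whose vector $\kappa_j$ has more than $\theta_t$ nonzero entries. Let $J_t$ be the support of $\kappa_j(g_t(e))$.

Call $e$ *$j$-regular* if all the gates $g_t(e)$ exist, $J_1\supseteq\dots\supseteq J_h$, and $\theta_t/2<|J_t|\le\theta_t$ for all $t$. Call a set $R\subseteq[m]$ *$j$-bad* if some $j$-regular gate $e$ satisfies
$$\sum_{i\in R}\kappa_j(g_t(e))_i=\beta_j(g_t(e))+\kappa_{j-1}(g_t(e))_1\qquad\text{for all }t\in[h]. \tag{4}$$

Fix a $j$-regular gate $e$, and choose $R$ uniformly at random. With $J_{h+1}=\emptyset$, each set $J_t\setminus J_{t+1}$ has more than $\theta_{t+1}\ge4^{h+1}$ elements.

The equations with index greater than $t$ depend only on $R\cap J_{t+1}$. Given this intersection, the subsets of $J_t\setminus J_{t+1}$ that satisfy equation $t$ form an antichain, because all their coefficients are positive. By Sperner's theorem, an antichain contains at most a fraction $\nu^{-1/2}$ of the subsets of a $\nu$-element set. This is Erdős's argument for the Littlewood–Offord problem [10].

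So (4) holds with probability at most $2^{-h(h+1)}$. Summing over the $S$ gates, fewer than half of all sets are $j$-bad. For each $j\ge2$ we can thus fix a nonempty set $R_j$ that is not $j$-bad. Put $R_1=\emptyset$.

**One path that reveals all indices.** Expand $f_k$ as follows: in every copy of $f_j$, choose the summand $a_j$, and choose the $v$-term exactly in the factors $i\in R_j$. This gives a monomial $M$ of $f_k$. Fix a proof tree $T$ for $M$, and for its gates put
$$I_j(g)=\{i\in[m]:n_{j,a_j,i}(M_T(g))>0\}.$$
At the output, all $I_j$ equal $[m]$, because $R_2,\dots,R_k$ are nonempty. At a leaf, $|I_j|\le1$. At any other gate, $I_j$ is the union of the corresponding sets of its children in $T$.

*Claim.* Let $j\ge2$. Below every gate of $T$ with $I_j=[m]$, there is a gate of $T$ with $\emptyset\ne I_j\ne[m]$ and $I_{j-1}=[m]$.

To prove the claim, descend in $T$, always moving to a child with the largest $|I_j|$. In each step at least half of $I_j$ is retained. Let $g_t$ be the first gate on this path with $|I_j|\le\theta_t$. Then $|I_j(g_t)|>\theta_t/2$, and the sets $I_j(g_t)$ are nested.

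The parent of $g_1$ has $|I_j|\le m/2$. By $(\star\star)$, the support of $\kappa_j$ equals $I_j$ at this parent and at all later gates of the path. It follows that $e=g_h$ is $j$-regular, with $g_t(e)=g_t$ for all $t$.

Suppose that $I_{j-1}(g_1)\ne[m]$. Then $I_{j-1}(g_t)\neq[m]$ for all $t$, so $(\star\star)$ applies at $g_t$ for both $j$ and $j-1$. Since $M_T(g_t)$ divides $M$, we obtain
$$b_j(M_T(g_t))=\sum_{i\in R_j}\kappa_j(g_t)_i,\qquad \sum_a n_{j-1,a,1}(M_T(g_t))=\kappa_{j-1}(g_t)_1 .$$
The difference of the left-hand sides is $\beta_j(g_t)$. Thus $R_j$ satisfies (4), contrary to its choice. Hence $I_{j-1}(g_1)=[m]$, and $g_1$ proves the claim.

Starting at the output, apply the claim for $j=k,k-1,\dots,2$. We obtain gates $e_k,\dots,e_2$, each below the previous one, such that $I_j(e_j)$ is a nonempty proper subset of $[m]$. In particular,
$$\text{for every }j\ge2\text{ there is an }i\text{ with }\alpha_{j,a_j,i}(e_j)\ne0. \tag{5}$$

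**Counting.** We have associated a gate $e_2$ with each of the $p^{k-1}$ tuples $(a_2,\dots,a_k)$. Fix a gate $e$ and one proof tree $T_e$ containing it. This tree contains all ancestors of $e$.

If a tuple is associated with $e$, then (5) shows that the monomial of $T_e$ contains, for every $j\ge2$, a variable whose first two indices are $(j,a_j)$. That monomial has degree at most $d$. So at most $d^{k-1}$ tuples are associated with $e$, and
$$S\ge(p/d)^{k-1}=2^{(4h+5)k(k-1)}\ge2^{h^2}.$$
This is a contradiction. ∎

Comparing with Corollary 9, we obtain:

**Corollary 13.** *Monotone $\mathrm{VsSC}^0$ is not contained in monotone $\mathrm{VF}$, although it is contained in $\mathrm{VF}$ over the reals.*

## 6 Conclusion

Over infinite fields, the depth reduction of Jansen and Sarma [13] needs no disjointness assumption, and $\mathrm{VsSC}^0=\mathrm{VF}$. In the monotone setting the corresponding inclusion fails. Thus a linear recursion of polynomial degree can be replaced by a guarded one, but in general only by using cancellation.

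Our results do not give the equality over a fixed finite field or over $\mathbb Z$, where Remark 11 and Corollary 10 each lose a factor. Theorem 12 concerns polynomials, so it does not separate the classes of counting functions on Boolean inputs.

Several questions remain. Is $\mathrm{GapsSC}^0=\mathrm{GapNC}^1$? Can $w^2$ be replaced by $w$ in Theorem 8? Does the theorem survive if only the degree of the computed polynomial is bounded, rather than the formal degree?

## References

[1] V. Arvind, P. S. Joglekar, S. Srinivasan. On lower bounds for constant width arithmetic circuits. *ISAAC*, 2009.

[2] D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. Syst. Sci.* 38, 1989.

[3] M. Ben-Or, R. Cleve. Computing algebraic formulas using a constant number of registers. *SIAM J. Comput.* 21, 1992.

[4] H. L. Bodlaender, T. Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. *SIAM J. Comput.* 27, 1998.

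[5] R. P. Brent. The parallel evaluation of general arithmetic expressions. *J. ACM* 21, 1974.

[6] H. Caussinus, P. McKenzie, D. Thérien, H. Vollmer. Nondeterministic NC¹ computation. *J. Comput. Syst. Sci.* 57, 1998.

[7] K. J. Compton, C. Laflamme. An algebra and a logic for NC¹. *Inf. Comput.* 87, 1990.

[8] J. Dörfler, A. Rogovskyy. A width hierarchy of monotone algebraic branching programs. arXiv:2611.06608, 2026.

[9] A. Durand, A. Haak, H. Vollmer. Model-theoretic characterizations of Boolean and arithmetic circuit classes of small depth. arXiv preprint, 2017.

[10] P. Erdős. On a lemma of Littlewood and Offord. *Bull. Amer. Math. Soc.* 51, 1945.

[11] P. Hrubeš, A. Yehudayoff. Homogeneous formulas and symmetric polynomials. *Comput. Complexity* 20, 2011.

[12] L. Hyafil. On the parallel evaluation of multivariate polynomials. *SIAM J. Comput.* 8, 1979.

[13] M. Jansen, J. Sarma. Balancing bounded treewidth circuits. *Theory Comput. Syst.* 54, 2014.

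[14] N. Limaye, M. Mahajan, B. V. R. Rao. Arithmetizing classes around NC¹ and L. *Theory Comput. Syst.* 46, 2010.

[15] M. Mahajan, B. V. R. Rao. Arithmetic circuits, syntactic multilinearity, and the limitations of skew formulae. *MFCS*, 2008.

[16] E. Shamir, M. Snir. On the depth complexity of formulas. *Math. Systems Theory* 13, 1980.

[17] A. Shpilka, A. Wigderson. Depth-3 arithmetic circuits over fields of characteristic zero. *Comput. Complexity* 10, 2001.

[18] L. G. Valiant, S. Skyum, S. Berkowitz, C. Rackoff. Fast parallel computation of polynomials using few processors. *SIAM J. Comput.* 12, 1983.

## A Appendix

*Proof of Lemma 5.* Take a rooted tree decomposition of depth $O(\log s)$ with bags of size at most $3w+3$ [4]. For a connected set $C$ of gates, the nodes whose bags meet $C$ form a subtree. Let $\rho(C)$ be its root, and choose as pivot any gate of $C$ in the bag of $\rho(C)$. If $C'\subseteq C$ is connected, then $\rho(C')$ equals $\rho(C)$ or lies below it.

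The pivots of a chain of nested pieces are distinct, and they all lie in bags along one path from the root. Hence every height is $O(w\log s)$.

Now let $z\in\partial C$. Since passing to a subpiece adds at most the pivot to the boundary, $z$ is the pivot of a piece containing $C$. So $z$ lies in a bag at or above $\rho(C)$. It also shares a bag with a neighbour in $C$, and that bag is at or below $\rho(C)$. The nodes whose bags contain $z$ are connected, so $z$ is in the bag of $\rho(C)$. Therefore $|\partial C|\le3w+3$. ∎

*Proof of Corollary 10.* Apply Theorem 8 over $\mathbb Q$ to the circuit for inputs of length $n$, using the interpolation sets $\{0,\dots,2^r-1\}$. The resulting formula has depth $O(\log n)$. Its constants are integers of absolute value at most $2d$ and numbers of the form $\pm1/(a!\,(2^r-1-a)!)$. All denominators divide $Q=(2d)!$.

For each subformula $F$ with $t$ leaves, we build a formula $F'$ over $\mathbb Z$ that computes $Q^tF$:

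- A leaf is multiplied by $Q$. If it is a constant, the product is written as one integer.
- For a product, take $F_1'\cdot F_2'$.
- For a sum whose children have $t_1$ and $t_2$ leaves, take $Q^{t_2}F_1'+Q^{t_1}F_2'$.

The depth remains $O(\log n)$. All constants are now integers with polynomially many bits. By its binary expansion, each has a formula of depth $O(\log n)$ over $0,1,-1$. This proves the first statement, where $N_n=Q^t$ and $t$ is the total number of leaves.

Multiplication by $N_n>0$ preserves signs and zeros. Together with $\mathrm{GapNC}^1\subseteq\mathrm{GapsSC}^0$, this proves the second statement. ∎
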